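\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\P{{\mathbf P}}
\def\H{{\mathrm H}}
\def\HH{{\mathcal H}}
\def\NN{{\mathcal N}}
\def\U{\mathrm{U}}
\def\SU{\mathrm{SU}}
\def\SL{\mathrm{SL}}
\def\uu{\mathfrak{u}}
\def\zz{\mathfrak{z}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Arithmetic monodromy of strata of $k$-differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In what follows $k\ge 3$ is an integer, $\zeta=e^{2\pi i/k}$, and $E=\Q(\zeta)$ is the cyclotomic field, with maximal real subfield $E^{+}$. A {\sl $k$-differential} on a smooth complex projective curve $C$ of genus $g$ is a nonzero meromorphic section $\eta$ of $K_C^{\otimes k}$. It is {\sl primitive} if it is not a power of a differential of smaller order. The pairs $(C,\eta)$ whose zeros and poles have prescribed orders $m_1,\dots,m_n$ form a {\sl stratum}. Here $m_i\ne0$ and $\sum m_i=k(2g-2)$. We write $n'$ for the number of $m_i$ that are not divisible by $k$. A connected component $\HH$ of a stratum is called primitive if its members are. It is then a smooth orbifold of dimension $2g-2+n$ \cite{BCGGM}.

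Extracting a $k$th root of a primitive $\eta$ gives a connected cyclic cover $\pi:\hat C\to C$ of degree $k$, a $1$-form $\omega$ with $\omega^k=\pi^{*}\eta$, and a deck transformation $\tau$ with $\tau^{*}\omega=\zeta\omega$. Let $V\subset\H_1(\hat C,\Q)$ be the kernel of $\Phi_k(\tau)$, where $\Phi_k$ is the cyclotomic polynomial, and let $\Lambda=V\cap\H_1(\hat C,\Z)$. Then $V$ is the rational homology of an abelian subvariety $P(C,\eta)$ of the jacobian of $\hat C$. Letting $\zeta$ act as $\tau$, we view $V$ as an $E$-vector space, and
$$\dim_E V=2g-2+n'.$$
The intersection pairing gives a nondegenerate skew-Hermitian form
$$\pr{x}{y}=\sum_{i=0}^{k-1}(x\cdot\tau^iy)\,\zeta^i$$
on $V$. We regard its unitary and special unitary groups $\U(V)$ and $\SU(V)$ as algebraic groups over $\Q$, and write $\U(\Lambda)$ for the stabilizer of $\Lambda$. The triples $(\hat C,\tau,\omega)$ form a family over $\HH$. Its monodromy on $V$ is a subgroup
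$$\Gamma_{\HH}\subset\U(\Lambda).$$
The question is how large this subgroup is: whether its Zariski closure contains $\SU(V)$, and whether it is {\sl arithmetic}, i.e., of finite index in $\U(\Lambda)$. For differentials of finite area, $\Gamma_{\HH}$ is the unitary part of the holonomy of the period coordinates introduced by Veech \cite{Veech}.

For abelian differentials ($k=1$) the corresponding group is Zariski dense in the symplectic group, and is in fact arithmetic; see A'Campo \cite{ACampo}, Filip \cite{Filip}, Avila--Matheus--Yoccoz \cite{AMY}, Guti\'errez-Romo \cite{GR} and Calderon--Salter \cite{CS}. For quadratic differentials see \cite{BDGGS}. When $k\ge3$ and $g=0$, the groups $\Gamma_{\HH}$ are the hypergeometric groups of Deligne--Mostow \cite{DM} and McMullen \cite{McM}. Some of these are not arithmetic, but Venkataramana \cite{Ven14} proved arithmeticity when all $m_i$ are prime to $k$ and $n$ is large compared with $k$. In positive genus, Looijenga \cite{Loo} proved arithmeticity for the family of {\sl all} unramified cyclic covers. A primitive component, however, fills only a subvariety of codimension $g$ in $\mathcal M_{g,n}$. We know of no general result on $\Gamma_{\HH}$ for $k\ge3$ and $g>0$, even about its Zariski closure.

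The components themselves were classified by Apisa and Aygun \cite{AA}, following work of Chen and Gendron \cite{CG}. A component is {\sl hyperelliptic} if all its curves are hyperelliptic and the hyperelliptic involution preserves $\eta$ up to sign. We need only the following part of the classification. Let $g\ge2$, and exclude an explicit list of strata, all with $k\le3$, which we call {\sl sporadic}. Then a stratum has at most one primitive nonhyperelliptic component, unless $k$ is odd and all $m_i$ are even, in which case it has at most two.

We prove arithmeticity from a genus on that depends neither on $k$ nor on the orders $m_i$.

\begin{thm}\label{main}
Let $\HH$ be a primitive component of a stratum of $k$-differentials of genus $g$, where $k\ge3$. If $k=3$, assume that the stratum is not sporadic. Assume also one of the following:
\begin{itemize}
\item[(A)] $g\ge8$;
\item[(B)] $g\ge4$ and $n'\ge5$;
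\item[(C)] $g\ge2$ and $\HH$ is hyperelliptic.
\end{itemize}
Then $\Gamma_{\HH}$ has finite index in $\U(\Lambda)$. In particular, the identity component of its Zariski closure is $\SU(V)$.
\end{thm}

\begin{rem}
Poles of any order are allowed. We do not treat nonhyperelliptic components with $g\le3$, or with $4\le g\le7$ and $n'\le4$.
\end{rem}

The first consequence concerns the abelian varieties $P(C,\eta)$.

\begin{cor}\label{hodge}
Let $\HH$ be as in Theorem \ref{main}, and let $(C,\eta)\in\HH$ be very general. Then $P(C,\eta)$ is simple, its endomorphism algebra is $E$, and the derived group of its Hodge group is $\SU(V)$.
\end{cor}

The second is an analogue of Haupt's theorem on the periods of abelian differentials. If all $m_i>-k$, then $\omega$ is holomorphic. Its class defines a {\sl period map} from the universal cover of $\HH$ to the cone
$$\mathcal C=\Bigl\{v\in\H^1(\hat C,\C)\ \Big|\ \tau^{*}v=\zeta v,\ \ i\int_{\hat C}v\wedge\bar v>0\Bigr\}.$$

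\begin{cor}\label{haupt}
Let $\HH$ be as in Theorem \ref{main}, with all $m_i>-k$. If $k\notin\{3,4,6\}$, then the period map is onto $\mathcal C$. If $k\in\{3,4,6\}$, its image is an open subset of full measure.
\end{cor}

Section \ref{unitary} states an arithmeticity criterion and reduces Theorem \ref{main} to three propositions. Section \ref{hyper} treats the hyperelliptic components. In Section \ref{glue} we glue a hyperelliptic differential to a differential on a torus, which produces a large block in the monodromy of every other component. Section \ref{irred} shows by Hodge theory that the monodromy is irreducible. The criterion and the two corollaries are proved in Section \ref{unip}.

\section{Unitary groups}\label{unitary}

In this section $V$ is any finite-dimensional $E$-vector space with a nondegenerate skew-Hermitian form, linear in the first variable, and $\Lambda\subset V$ is a $\Z[\zeta]$-lattice. The determinant of an element of $\U(\Lambda)$ is a root of unity. Hence $\U(\Lambda)\cap\SU(V)$ has finite index in $\U(\Lambda)$.

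A subgroup $\Gamma\subset\U(\Lambda)$ is {\sl strongly irreducible} if no subgroup of finite index preserves a nonzero proper $E$-subspace of $V$. In that case the orbit of a nonzero vector does not lie in a finite union of proper subspaces. Indeed, $\Gamma$ would permute the members of the smallest such union.

For $e,x\in V$ put
$$N_{e,x}(y)=\pr{y}{e}x+\pr{y}{x}e .$$
This operator lies in the Lie algebra of $\U(V)$. It is additive and symmetric in $e$ and $x$, and
$$N_{ae,x}=N_{e,\bar ax},\qquad \gamma N_{e,x}\gamma^{-1}=N_{\gamma e,\gamma x}\qquad(a\in E,\ \gamma\in\U(\Lambda)).$$
Let $e\ne0$ be isotropic. The stabilizer of the line $Ee$ is a parabolic subgroup of $\SU(V)$. Its unipotent radical has Lie algebra
$$\uu_e=\{N_{e,x}\mid x\in e^{\perp}\}.$$
The subspace $\zz_e=\{N_{e,ae}\mid a\in E\}$ consists of the maps $y\mapsto b\pr{y}{e}e$ with $b\in E^{+}$. The exponentials of its nonzero elements are the {\sl transvections along} $e$. We have $\uu_e/\zz_e=e^{\perp}/Ee$ and
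\begin{equation}\label{comm}
[N_{e,x},N_{e,x'}](y)=-\mathrm{Tr}_{E/E^{+}}(\pr{x}{x'})\,\pr{y}{e}e\qquad(x,x'\in e^{\perp}).
\end{equation}

Let $\NN(\Gamma)$ be the set of nilpotent $E$-linear operators $N$ such that $\exp(mN)\in\Gamma$ for some integer $m\ge1$. It is stable under conjugation by $\Gamma$. If $\uu$ is the Lie algebra of a unipotent $\Q$-subgroup $U$, then $\NN(\Gamma)\cap\uu$ is the Lie algebra of the Zariski closure of $\Gamma\cap U$. In particular, it is a $\Q$-Lie subalgebra of $\uu$. It equals $\uu$ exactly when $\Gamma\cap U$ has finite index in $\U(\Lambda)\cap U$; see \cite[Ch.~II]{RagBook}.

\begin{thm}\label{crit}
Let $\Gamma\subset\U(\Lambda)$ be strongly irreducible. Suppose that $e,x$ is a basis of a totally isotropic plane in $V$, and that
$$N_{e,ae},\ N_{e,ax}\in\NN(\Gamma)\quad\text{for all }a\in E.$$
Then $\Gamma$ has finite index in $\U(\Lambda)$.
\end{thm}

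\begin{rem}
This is a version for unitary groups of Venkataramana's criterion on the highest and second highest root groups \cite{Ven87}; compare \cite{SV}. We give a direct proof in Section \ref{unip}, which does not assume Zariski density.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
If $\HH$ is hyperelliptic, the assertion follows from Proposition \ref{hyp} and Lemma \ref{hypcomp} below.

Let $\HH$ be nonhyperelliptic, so that (A) or (B) holds. Proposition \ref{block} constructs one primitive nonhyperelliptic component of the stratum, and two when $k$ is odd and all $m_i$ are even. By the theorem of Apisa and Aygun, $\HH$ is one of these. Therefore $\Gamma_{\HH}$ contains an arithmetic subgroup of $\U(V_0)$, where $V_0\subset V$ is a nondegenerate subspace that contains a totally isotropic plane. If $e,x$ is a basis of this plane, then all $N_{e,ae}$ and $N_{e,ax}$ lie in $\NN(\Gamma_{\HH})$. By Proposition \ref{strong}, $\Gamma_{\HH}$ is strongly irreducible. So Theorem \ref{crit} applies. The assertion about the Zariski closure follows from Borel's density theorem.
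\end{proof}

\section{Hyperelliptic differentials}\label{hyper}

Fix $\epsilon\in\{0,1\}$, an integer $r\ge4$ and an integer $j$ prime to $k$. Let $f$ run over the monic polynomials of degree $r$ with distinct nonzero roots, and put
\begin{equation}\label{family}
Z_f:\ y^2=x^{\epsilon}f(x),\qquad \eta_f=x^j\,(dx/y)^k .
\end{equation}
The differential $\eta_f$ is primitive. Its cyclic cover is obtained by adjoining $u=x^{1/k}$.

\begin{prop}\label{hyp}
For the family \eqref{family}, the space $V$ has dimension $r$ and contains a totally isotropic subspace of dimension $\lfloor r/2\rfloor$. The monodromy group $\Gamma$ has finite index in $\U(\Lambda)$.
\end{prop}

\begin{proof}
The quotient of the cover by $y\mapsto-y$ is the $u$-line, so this involution acts as $-1$ on $V$. Thus $V$ is the homology of a rank one local system on the punctured $x$-line. The local monodromy is $-1$ at the roots of $f$. At $0$ and at $\infty$ it is, up to sign, a primitive $k$th root of unity, and so is different from $1$.

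We recall the standard description of such a space \cite{DM}. Take $f$ with real roots $0<b_1<\dots<b_r$, and put $b_0=0$. The segments $[b_i,b_{i+1}]$ give a basis $c_0,\dots,c_{r-1}$ of $V$. For $i\ne l$ we have $\pr{c_i}{c_l}\ne0$ exactly when $|i-l|=1$. Moving $b_1$ once around $0$ gives a complex reflection $s\in\Gamma$. It is the identity on $c_0^{\perp}$, and $sc_0=\lambda c_0$, where $\lambda^{\pm1}$ is the product of the local monodromies at $0$ and $b_1$. Hence
$$\Q(\lambda)=E,\qquad \pr{c_0}{c_0}\ne0,\qquad sc_1-c_1\in E^{*}c_0 .$$

For $i\ge1$ we take $c_i$ to be the projection to $V$ of the simple closed curve over $[b_i,b_{i+1}]$ on which $u>0$. The translates of this curve under $\tau$ are disjoint, so $c_i$ is isotropic. We choose orientations so that $\pr{c_i}{c_{i+1}}=1$ for $i\ge1$. The vectors $c_1,c_3,c_5,\dots$ span the required isotropic subspace. The half twist exchanging $b_i$ and $b_{i+1}$ acts as a transvection $T_i$ along $c_i$. A circle enclosing only $b_1,\dots,b_4$ lifts to $2k$ circles, each homologous up to sign to a translate of $c_1+c_3$. So the full twist of these four roots acts as a transvection along $c_1+c_3$.

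We now check the hypotheses of Theorem \ref{crit}. A subgroup of finite index in $\Gamma$ contains transvections along each of the vectors
$$sc_1,\ c_1,\ c_2,\ \dots,\ c_{r-1}.$$
These vectors span $V$. The graph that joins the nonorthogonal pairs among them is connected, because $\pr{sc_1}{c_2}=1$. A subspace stable under a transvection along $c$ either contains $c$ or is orthogonal to $c$. So an invariant subspace contains all of these vectors or is orthogonal to all of them. Thus $\Gamma$ is strongly irreducible.

The operators $N_{c,c}$ for $c=c_1,\ c_3,\ c_1+c_3$ lie in $\NN(\Gamma)$, and all their products vanish. Therefore $N_{c_3,c_1}\in\NN(\Gamma)$. Put $e=c_3$, and let $M$ be the image of $\NN(\Gamma)\cap\uu_e$ in $e^{\perp}/Ee$. This is a $\Q$-subspace containing $c_1$. It is stable under $s$ and $T_1$, since both fix $e$. Applying $s-1$ to $c_1$, and then the powers of $s$, we obtain $Ec_0\subset M$. Since $\pr{c_0}{c_0}\ne0$, formula \eqref{comm} gives $\zz_e\subset\NN(\Gamma)$. Applying $T_1-1$ to $Ec_0$, we obtain $Ec_1\subset M$. Hence $N_{e,ac_1}\in\NN(\Gamma)$ for all $a\in E$, and Theorem \ref{crit} applies with $x=c_1$.
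\end{proof}

The next lemma is part of the description of hyperelliptic components in \cite{CG}.

\begin{lem}\label{hypcomp}
A primitive hyperelliptic component of genus $g\ge2$ contains a family \eqref{family} with $r\ge2g$.
\end{lem}

\begin{proof}
Let the zeros and poles of a general member consist of $n_1$ Weierstrass points and $n_2$ conjugate pairs. Such differentials depend on at most $2g+n_2$ parameters, while the component has dimension $2g-2+n_1+2n_2$. So $n_1+n_2\le2$, and we may assume that all zeros and poles lie over $x=0$ and $x=\infty$. The function $\eta/(dx/y)^k$ is invariant or anti-invariant under the involution. It is not anti-invariant, since it would then have odd order at every Weierstrass point. So it is a constant multiple of some $x^j$, and primitivity gives $(j,k)=1$. Finally, $r+\epsilon\ge2g+1$.
\end{proof}

\section{Gluing of differentials}\label{glue}

\begin{prop}\label{block}
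Every stratum of genus $g\ge4$ has a primitive component $\HH$ with the following properties.
\begin{itemize}
\item[(i)] The curve $C$ underlying a general member of $\HH$ has no automorphism of order two. In particular, $\HH$ is nonhyperelliptic.
\item[(ii)] There is a nondegenerate subspace $V_0\subset V$ of dimension $2g-4$, containing a totally isotropic subspace of dimension $g-2$, such that $\Gamma_{\HH}$ contains an arithmetic subgroup of $\U(V_0)$ acting trivially on $V_0^{\perp}$.
\end{itemize}
If $k$ is odd and all $m_i$ are even, there are at least two such components.
\end{prop}

\begin{proof}
{\sl The two pieces.} Let $(Z,\eta_Z)$ be a general member of the family \eqref{family} with $\epsilon=j=1$ and $r=2g-4$. The curve $Z$ has genus $g-2\ge2$, and its only nontrivial automorphism is the hyperelliptic involution. The differential $\eta_Z$ has two zeros, both at Weierstrass points, of orders
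$$a_1=2,\qquad a_2=k(2g-6)-2 .$$
Neither order is divisible by $k$.

On an elliptic curve $Y$ choose distinct points $P_1,\dots,P_n,Q_1,Q_2$ such that $2(Q_1-Q_2)\ne0$ and the degree zero divisor
$$D=\sum m_iP_i-(a_1+2k)Q_1-(a_2+2k)Q_2$$
is principal. This is possible. The condition on $D$ is one linear equation in $Y^{n+2}$ with at least three nonzero coefficients, so no difference of two coordinates is constant on a component of its solution set. If all $m_i$ are even, the same argument lets us prescribe the class of $D/2$ to be any point of $Y[2]$. Let $F$ be a function with divisor $D$, and put $\eta_Y=F\,\xi^k$, where $\xi$ is a nonzero holomorphic $1$-form on $Y$.

{\sl The gluing.} Put $\kappa_i=a_i+k$. Since $k\nmid\kappa_i$, there are local coordinates $z_i$ at the zeros of $\eta_Z$ and $w_i$ at $Q_i$ such that
$$\eta_Z=z_i^{\kappa_i}(dz_i/z_i)^k,\qquad \eta_Y=w_i^{-\kappa_i}(-dw_i/w_i)^k .$$
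They are unique up to multiplication by $\kappa_i$th roots of unity \cite[Sect.~3]{BCGGM}. For small $t\ne0$, remove small discs around these four points and identify annuli by
$$z_1w_1=t^{\kappa_2},\qquad z_2w_2=t^{\kappa_1}.$$
The result is a curve $C_t$ of genus $g$. The differentials $\eta_Z$ and $t^{\kappa_1\kappa_2}\eta_Y$ agree on the two annuli, and so define a $k$-differential $\eta_t$ on $C_t$ with orders $m_1,\dots,m_n$. It is primitive because $\eta_Z$ is. Let $\HH$ be the component that contains the $(C_t,\eta_t)$.

{\sl Property} (i). As $t\to0$, the curve $C_t$ tends to the stable curve $C_0=Z\cup Y$ with two nodes. Suppose that $C_t$ has an involution for a sequence $t\to0$. The automorphism scheme of a family of stable curves is finite and unramified. So we obtain an involution of the family over a small disc, and it is nontrivial on $C_0$. It preserves $Z$ and $Y$, whose genera differ. It fixes both nodes, because they are Weierstrass points of $Z$. Since $2(Q_1-Q_2)\ne0$, it is the identity on $Y$. It is therefore the hyperelliptic involution on $Z$, and acts on the two branches at the first node with derivatives $-1$ and $1$. But for an automorphism of the family $z_1w_1=t^{\kappa_2}$ over the $t$-disc, the product of these derivatives is $1$. This contradiction proves (i), since having an involution is a closed condition.

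{\sl Property} (ii). Each component of the preimage in $\hat C_t$ of a gluing annulus has a nontrivial stabilizer in $\langle\tau\rangle$, because $k\nmid a_i$. This stabilizer acts trivially on the homology of the preimage. So no primitive $k$th root of unity is an eigenvalue of $\tau$ on that homology. The same holds for the preimages of the removed discs. The Mayer--Vietoris sequence then gives an orthogonal decomposition $V=V_0\oplus V_0^{\perp}$. Here $V_0$ is the space attached to $(Z,\eta_Z)$, and $V_0^{\perp}$ is carried by the part of $\hat C_t$ over $Y$.

The triples $(f,z_1,z_2)$ form a finite unramified cover of the parameter space of \eqref{family}. Choose finitely many loops that generate the fundamental group of the component containing our triple. For a fixed small $t$, the gluing can be carried out along all of them, with $(Y,\eta_Y,w_1,w_2)$ kept constant. The resulting loops in $\HH$ act trivially on $V_0^{\perp}$. On $V_0$ they generate a subgroup of finite index in the monodromy group of \eqref{family}. Now (ii) follows from Proposition \ref{hyp}.

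{\sl The two components.} Let $k$ be odd and let all $m_i$ be even. The square root of the function $v\mapsto\eta(v^{\otimes k})$ defines a double cover of the bundle of nonzero tangent vectors. This cover is nontrivial on the fibres and extends over the zeros and poles, so it is a spin structure. Its Arf invariant is constant on each component of the stratum. By \cite{Johnson}, the associated quadratic form takes the value
$$q(c)=1+\bigl(\text{winding number of }\eta(\dot c^{\,\otimes k})\bigr)\pmod 2$$
on a smooth simple closed curve $c$ that avoids the zeros and poles. The same construction applies to $\eta_Z$ and $\eta_Y$, whose orders are also even.

The core $c$ of the first annulus has $q(c)=1+\kappa_1=0$. The space $\H_1(C_t,\Z/2)$ is the orthogonal sum of $\H_1(Z,\Z/2)$, $\H_1(Y,\Z/2)$ and a plane containing $c$. This plane has Arf invariant zero. So the Arf invariant of $\eta_t$ is the sum of those of $\eta_Z$ and $\eta_Y$. The invariant of $\eta_Y$ is odd exactly when all winding numbers of $F$ are even, i.e., when $D/2$ is principal. We have seen that both cases occur, and they give different components.
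\end{proof}

\section{Conormal spaces and irreducibility}\label{irred}

\begin{prop}\label{strong}
Let $\HH$ be a primitive component with properties {\rm(i)} and {\rm(ii)} of Proposition \ref{block}. Suppose that $g\ge8$, or that $g\ge4$ and $n'\ge5$. Then $\Gamma_{\HH}$ is strongly irreducible.
\end{prop}

A splitting of a variation of Hodge structure forces certain products of $1$-forms to be conormal to the family. This was used in \cite{CGT} to study jacobians with extra endomorphisms. In our case the conormal space is explicit; compare \cite{BCGGM,Schmitt}.

Write $\eta=R(z)\,dz^k$ in a local coordinate. For a holomorphic $1$-form $\gamma=u(z)\,dz$ on $C$ put
$$\nabla\gamma=\omega\,d(\gamma/\omega)=\Bigl(u'-\frac{R'}{kR}\,u\Bigr)dz^2 .$$
This is a quadratic differential on $C$. It has at most simple poles, and these lie in the set $S$ of zeros and poles of $\eta$. The map $\nabla$ is injective, because $\eta$ is not a $k$th power.

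Let $\Omega^{+}$ and $\Omega^{-}$ be the spaces of holomorphic $1$-forms on $\hat C$ on which $\tau^{*}$ acts by $\zeta$ and $\zeta^{-1}$. The product of a form in $\Omega^{+}$ and a form in $\Omega^{-}$ descends to an element of $\H^0(C,K_C^{\otimes2}(S))$, which is the cotangent space of $\mathcal M_{g,n}$. We use two lemmas, whose proofs follow that of the proposition.

\begin{lem}\label{conormal}
At a general point of $\HH$, the elements of $\H^0(C,K_C^{\otimes2}(S))$ that annihilate all tangent vectors to $\HH$ form the $g$-dimensional space $\nabla\H^0(C,K_C)$.
\end{lem}

\begin{lem}\label{cusps}
Let $\alpha\in\Omega^{\pm}$ be nonzero. Let $W\subset\H^0(C,K_C)$ be a subspace of dimension at least $2$ with $\nabla W\subset\alpha\,\Omega^{\mp}$, and let $b$ be the degree of its base divisor. Then the ramification divisor of the morphism $C\to\P(W^{*})$ has degree at least $2g-2-b$.
\end{lem}

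\begin{proof}[Proof of Proposition \ref{strong}]
Let $\mathbf V$ be the $\zeta$-eigenspace of $\tau^{*}$ in $\H^1(\hat C,\C)$. It is dual to $V\otimes_E\C$. Let $G$ be the identity component of the Zariski closure of the monodromy on $\mathbf V$. It suffices to show that $G$ acts irreducibly. After passing to a finite cover of $\HH$, we may assume that the base is a smooth variety, that the points of $S$ are labelled, and that the monodromy lies in $G$. By Deligne's theorems \cite[Sect.~4]{Del}, the $G$-module $\mathbf V$ is semisimple and its isotypic components are complex subvariations of Hodge structure.

By (ii) and Borel's density theorem, $G$ contains $\SL(\mathbf V_0)$, acting trivially on $\mathbf V_0^{\perp}$. Here $\mathbf V_0\subset\mathbf V$ corresponds to $V_0$. In a decomposition of $\mathbf V$ into irreducible $G$-modules, this subgroup acts nontrivially on exactly one summand $A$, and $A\supset\mathbf V_0$. So $A$ is an isotypic component, and $\mathbf V=A\oplus B$ is an orthogonal sum of subvariations. The polarization is definite, with opposite signs, on $A^{1,0}$ and $A^{0,1}$. Since $A$ contains an isotropic subspace of dimension $g-2$, we get
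\begin{equation}\label{large}
\dim A^{1,0}\ge g-2,\qquad \dim\bar A^{1,0}\ge g-2 .
\end{equation}
Here $\bar A^{1,0}\subset\Omega^{-}$ denotes the complex conjugate of $A^{0,1}$, and similarly for $B$.

The derivative of a section $\alpha$ of $B^{1,0}$ along a tangent vector to $\HH$ lies in $B$. So its cup product with any $\beta\in\bar A^{1,0}$ vanishes. Up to a nonzero constant, this cup product is the pairing of $\alpha\beta$ with the Kodaira--Spencer class of the tangent vector. The same holds with $A$ and $B$ exchanged. Thus at a general point Lemma \ref{conormal} gives
\begin{equation}\label{products}
B^{1,0}\cdot\bar A^{1,0}\subset\nabla\H^0(C,K_C),\qquad \bar B^{1,0}\cdot A^{1,0}\subset\nabla\H^0(C,K_C).
\end{equation}
Suppose that $B\ne0$.

{\sl The case $g\ge8$.} Choose a nonzero $\alpha$ in $B^{1,0}$ or in $\bar B^{1,0}$. By \eqref{large} and \eqref{products}, there is a space $W$ as in Lemma \ref{cusps} of dimension $g-2$. Since $C$ is not hyperelliptic, Clifford's theorem gives $b\le3$. Consider the morphism $C\to\P^{g-3}$ defined by $W$. Its image is nondegenerate, and so has degree at least $g-3$. As $3(g-3)>2g-2$, the morphism has degree at most two onto its image. By (i) it is birational.

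Lemma \ref{cusps} now shows that the image has arithmetic genus at least
$$g+(2g-2-b)\ge3g-5\ge g+11 .$$
On the other hand, consider an integral nondegenerate curve of degree $d$ in $\P^N$, and write $d-1=m(N-1)+\varepsilon$ with $0\le\varepsilon<N-1$. By Castelnuovo's bound \cite{Harris}, its arithmetic genus is at most $\binom m2(N-1)+m\varepsilon$. For $N=g-3$ and $d\le2g-2$, this is at most $g+7$ when $g=8$, and at most $g+6$ when $g\ge9$. This is a contradiction.

{\sl The case $n'\ge5$.} Suppose first that $B^{1,0}$ and $\bar B^{1,0}$ are both nonzero. Multiplication of forms has no zero divisors. So by Hopf's lemma \cite[Ch.~III]{ACGH}, the products of two nonzero spaces of dimensions $d_1$ and $d_2$ span a space of dimension at least $d_1+d_2-1$. Applying this to both inclusions \eqref{products} and adding, we get $\dim\mathbf V\le2g+2$. But $\dim\mathbf V=2g-2+n'\ge2g+3$.

So one of the two spaces vanishes, say $\bar B^{1,0}$; the other case is symmetric. Then $\bar A^{1,0}=\Omega^{-}$. Since $n'>0$, the Chevalley--Weil formula gives $\dim\Omega^{\pm}\ge g$. Hence Lemma \ref{cusps} applies to $W=\H^0(C,K_C)$, and the canonical morphism of $C$ is ramified. So $C$ is hyperelliptic, contrary to (i).

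In both cases $B=0$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{conormal}]
A $k$-differential is determined by its divisor up to a scalar. So, once the points of $S$ are labelled, the image of $\HH$ in $\mathcal M_{g,n}$ has dimension $2g-3+n$ and codimension $g$. It remains to check that each $\nabla\gamma$ is conormal.

Trivialize a first order deformation of $(C,S)$ along $\HH$ on an open cover $\{U_i\}$. Let $v_{il}$ be the resulting cocycle of vector fields vanishing on $S$. The orders of the zeros and poles are constant, so the first order variation of $\eta$ on $U_i$ is $F_i\eta$ with $F_i$ holomorphic. On the overlaps, with a suitable sign convention, the Lie derivative of $\eta$ along $v_{il}$ is $(F_l-F_i)\eta$. If $v_{il}=v(z)\,\partial_z$, this says that $kv'+vR'/R=F_l-F_i$. Therefore
$$v_{il}\cdot\nabla\gamma=d(v_{il}\cdot\gamma)-\tfrac1k(F_l-F_i)\gamma .$$
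The second term is a coboundary. The first has zero class in $\H^1(C,K_C)$, because the map $d:\H^1(C,\mathcal O_C)\to\H^1(C,K_C)$ vanishes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cusps}]
Let $z$ be a local coordinate at a point $p\in C$. As a multivalued form on $C$, the form $\alpha$ equals $z^{\nu(p)}dz$ times a unit, where $\nu(p)>-1$ is rational. This exponent is an integer exactly when $\pi$ is unramified over $p$. Since $\alpha^k$ descends to a $k$-differential on $C$, we have $\sum_p\nu(p)=2g-2$. Put $l=l(p)=\lceil\nu(p)\rceil\ge0$.

We claim that the image of $W$ in $(\C[[z]]/z^{l+1})\,dz$ has dimension at most one. Let $m$ be the order of $\eta$ at $p$. The operator
$$L=z\frac{d}{dz}-\frac{zR'}{kR}$$
on $\C[[z]]$ is triangular in the monomials $z^i$, with distinct diagonal entries $i-m/k$. Let $\gamma=u\,dz\in W$, and write $\nabla\gamma=\alpha\beta$ with $\beta\in\Omega^{\mp}$.

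If $k\mid m$, then $\pi$ is unramified over $p$, and $\alpha\beta$ has order at least $l$. So $Lu\equiv0\bmod z^{l+1}$. The kernel of $L$ on $\C[[z]]/z^{l+1}$ has dimension at most one, which gives the claim.

If $k\nmid m$, then $\nu(p)$ is not an integer. The order of $\alpha\beta$ is an integer greater than $\nu(p)-1$, and so is at least $l-1$. Thus $Lu\equiv0\bmod z^{l}$. No diagonal entry of $L$ vanishes, so $u\equiv0\bmod z^l$. This gives the claim again.

Let $o_0(p)<o_1(p)$ be the two smallest vanishing orders of elements of $W$ at $p$. The claim says that $o_1(p)\ge l(p)+1$. The ramification divisor therefore has degree
$$\sum_p\bigl(o_1(p)-o_0(p)-1\bigr)\ge\sum_pl(p)-b\ge2g-2-b .\qedhere$$
\end{proof}

\section{Unipotent subgroups, Hodge groups and periods}\label{unip}

We use the following theorem of Tits, Vaserstein, Raghunathan \cite{Rag} and Venkataramana \cite{Ven94}; see also \cite{BM}. Let $G$ be a simply connected, absolutely almost simple group over a number field $F$, of $F$-rank at least two. Let $U^{+}$ and $U^{-}$ be the unipotent radicals of two opposite proper parabolic $F$-subgroups. Then a subgroup of $G(\mathcal O_F)$ that contains subgroups of finite index in both $U^{+}(\mathcal O_F)$ and $U^{-}(\mathcal O_F)$ has finite index in $G(\mathcal O_F)$.

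\begin{proof}[Proof of Theorem \ref{crit}]
Write $\NN=\NN(\Gamma)$. For every $f$ in the orbit $\Gamma e$ we have $\zz_f\subset\NN$. Call an isotropic vector $y\in f^{\perp}$, $y\notin Ef$, {\sl admissible for} $f$ if $N_{f,ay}\in\NN$ for all $a\in E$. This property depends only on $y$ modulo $Ef$. By hypothesis, $x$ is admissible for $e$.

We first show that admissibility can be transferred. Let $f,f'\in\Gamma e$ with $\pr{f}{f'}\ne0$, and let $y$ be admissible for $f$ and orthogonal to $f'$. We claim that $y$ is admissible for $f'$. Take a transvection $T\in\Gamma$ along $f'$. Then $Ty=y$ and $Tf=f+cf'$ with $c\ne0$. The operators
$$N_{f,ay}\quad\text{and}\quad TN_{f,ay}T^{-1}=N_{f+cf',ay}$$
both lie in $\NN\cap\uu_y$, which is a $\Q$-vector space. So their difference $N_{f',\bar cay}$ lies in $\NN$ for all $a\in E$. Also $y\notin Ef'$, because $y$ is orthogonal to $f$. This proves the claim.

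Choose $f\in\Gamma e$ with $\pr{e}{f}\ne0$. After adding a multiple of $e$ to $x$, we may assume that $x$ is orthogonal to $f$. Let $M\subset e^{\perp}$ be the $E$-span of $e$ and of all vectors admissible for $e$. Then $N_{e,y}\in\NN$ for every $y\in M$.

Suppose that $M\ne e^{\perp}$, so that $M+Ef\ne V$. By strong irreducibility there is an $f'\in\Gamma e$ outside the four proper subspaces
$$e^{\perp},\qquad f^{\perp},\qquad x^{\perp},\qquad M+Ef .$$
We transfer $x$ from $e$ to $f$, then to $f'$, and then back to $e$. By the claim, $x$ is admissible for $f$. Hence so is
$$x'=x-\frac{\pr{x}{f'}}{\pr{f}{f'}}\,f .$$
This vector is orthogonal to $f'$, so it is admissible for $f'$. Hence so is
$$x''=x'-\frac{\pr{x'}{e}}{\pr{f'}{e}}\,f' .$$
This vector is orthogonal to $e$, so it is admissible for $e$, and $x''\in M$. But
$$\pr{x'}{e}=-\frac{\pr{x}{f'}\pr{f}{e}}{\pr{f}{f'}}\ne0 .$$
It follows that $f'\in M+Ef$, contrary to the choice of $f'$.

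Thus $M=e^{\perp}$, and $\uu_e\subset\NN$. By conjugation, $\uu_f\subset\NN$ as well. The stabilizers of $Ee$ and $Ef$ are opposite parabolic subgroups. The special unitary group of $V$ has $E^{+}$-rank at least two, since $V$ contains a totally isotropic plane. The theorem quoted above completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hodge}]
The Hodge group of $P(C,\eta)$ commutes with $\tau$ and preserves the polarization, so it lies in $\U(V)$. At a very general point it contains the identity component of the Zariski closure of the monodromy \cite{Andre}, which is $\SU(V)$. Hence its derived group is $\SU(V)$. Since $\dim_EV\ge3$, the eigenspaces of $\tau$ in $V\otimes_{\Q}\C$ are irreducible and pairwise nonisomorphic representations of $\SU(V)$. So the centralizer of the Hodge group in $\mathrm{End}_{\Q}(V)$ is the field $E$. This centralizer is the endomorphism algebra of $P(C,\eta)$, which is therefore simple.
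\end{proof}

The last argument follows Kapovich's approach to Haupt's theorem \cite{Kap}.

\begin{proof}[Proof of Corollary \ref{haupt}]
The relative periods of $\omega$ are local coordinates on $\HH$ \cite[Sect.~2]{BCGGM}. So the image $\mathcal O\subset\mathcal C$ of the period map is open. It is stable under $\Gamma_{\HH}$ and under scaling. Let $(p,q)$ be the signature of the $\zeta$-eigenspace; we have $p,q\ge2$. The group $\SU(p,q)$ acts transitively on the set $\mathcal C_1$ of classes of norm one, with noncompact stabilizer $\SU(p-1,q)$.

By Theorem \ref{main}, a subgroup of finite index in $\Gamma_{\HH}$ is an irreducible lattice in the group of real points of $\SU(V)$. That group is a product of $[E^{+}:\Q]$ noncompact simple factors, one of which is $\SU(p,q)$.

If $k\notin\{3,4,6\}$, there are at least two factors, and so the lattice has dense image in $\SU(p,q)$. Then each of its orbits in $\mathcal C_1$ is dense, and hence meets $\mathcal O$. Thus $\mathcal O=\mathcal C$.

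If $k\in\{3,4,6\}$, it is a lattice in $\SU(p,q)$. By Moore's theorem \cite[Ch.~2]{Zimmer} it acts ergodically on $\mathcal C_1$. So the nonempty invariant open set $\mathcal O\cap\mathcal C_1$ has full measure.
\end{proof}

\end{document}
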